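\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\title{Hurewicz tests for the separation rank of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{Pro}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{nota}{Notation}

\newcommand{\cantor}{2^\omega}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dom}{\operatorname{dom}}
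\newcommand{\leK}{\leq_{\mathrm{K}}}

\begin{document}

\maketitle

\begin{abstract}
We show that, for each countable $\xi\geq 3$, the analytic ideals of separation rank at least $\xi$ have a Hurewicz test, but no Borel one. The conjecture of Debs and Saint Raymond therefore fails at all these levels, even for Borel ideals, and no other choice of Borel test ideals can repair it.
\end{abstract}

\section{Introduction}

The Baire functions are obtained from the continuous ones by iterating pointwise limits. M. Kat\v{e}tov noticed that an iterated limit can be replaced by a single one, if one neglects more sets of indices than just the finite ones. How high a given family of negligible sets reaches in the hierarchy turns out to be a separation problem.

By an \emph{ideal} on a countably infinite set $W$ we mean a family $\I\subseteq\cP(W)$ which is closed under subsets and finite unions, contains the finite sets, and does not contain $W$. Its dual filter is $\I^*:=\{W\setminus a\mid a\in\I\}$. We identify $\cP(W)$ with $2^W$, and refer to \cite{K95} for descriptive set theory. A set \emph{separates} $A$ from $B$ if it contains $A$ and is disjoint from $B$. If $\I$ is analytic, then Lusin's theorem gives a Borel set separating $\I$ from $\I^*$, so the following makes sense.

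\begin{defi} (Debs, Saint Raymond) The \textbf{rank} $\rk(\I)$ of an analytic ideal $\I$ is the least $\xi<\omega_1$ such that $\I$ is separable from $\I^*$ by a $\bS^0_{1+\xi}$ set.
\end{defi}

G. Debs and J. Saint Raymond proved in \cite{DSR} that the limits along $\I$ of sequences of continuous functions on $\cantor$ are exactly the Borel functions of class $\rk(\I)$. They then looked for a Hurewicz test for the rank, that is, for one ideal which can be found inside every ideal of rank at least $\xi$. The relevant quasi-orders are the following.

\begin{defi} Let $\cH,\I$ be ideals on $V,W$ respectively. We write $\cH\leK\I$ if there is $g:W\to V$ such that $g^{-1}(a)\in\I$ for each $a\in\cH$. If $g$ can be chosen bijective, we write $\cH\sqsubseteq\I$.
\end{defi}

The map $a\mapsto g^{-1}(a)$ is continuous and preserves complements, so $\cH\leK\I$ implies $\rk(\cH)\leq\rk(\I)$. Starting from the ideal $\Fin_1$ of finite sets, and using Fubini products and inductive limits, Debs and Saint Raymond define a Borel ideal $\Fin_\xi$ of rank $\xi$ for each $0<\xi<\omega_1$.

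\begin{con}\label{Con} (Debs, Saint Raymond) Let $0<\xi<\omega_1$ and let $\I$ be an analytic ideal. Exactly one of the following holds:
\begin{enumerate}
\item $\rk(\I)<\xi$,
\item $\Fin_\xi\sqsubseteq\I$.
\end{enumerate}
\end{con}

This is true for $\xi\leq 2$ by \cite{DSR} (see also the work of M. Laczkovich and I. Rec\l aw \cite{LR}). A. Kwela refuted it for $\xi=\omega$ in \cite{Kw1}, where he discussed a modification of the test ideals at limit ordinals. He then refuted it for $\xi=3$ in \cite{Kw2}, with a Borel ideal of rank greater than $2$ containing no copy of $\Fin_3$. These examples show that the proposed ideals were not the right ones. They leave the underlying problem: is there a Borel ideal which can take the place of $\Fin_\xi$? To our knowledge, this was open for every $\xi\geq 3$, and we settle it here.

If the test is allowed to be analytic, the answer is easy. The next statement is essentially a reformulation of the theorem of \cite{DSR} about limits.

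\begin{Pro}\label{Test} For each $2\leq\xi<\omega_1$ there is an analytic ideal $\bbJ_\xi$ such that, for any analytic ideal $\I$, exactly one of the following holds:
\begin{enumerate}
\item $\rk(\I)<\xi$,
\item $\bbJ_\xi\sqsubseteq\I$.
\end{enumerate}
The same is true with $\leK$ instead of $\sqsubseteq$.
\end{Pro}

Our main theorem says that, from the third level on, such a test cannot be Borel, even if we only want to test Borel ideals.

\begin{thm}\label{Main} Let $3\leq\xi<\omega_1$.
\begin{enumerate}
\item Every analytic ideal $\cH\leK\bbJ_\xi$ of rank at least $3$ is $\bS^1_1$-complete.
\item For each $0<\gamma<\omega_1$ there is a Borel ideal $\I$ of rank $\xi$ such that every $\bS^0_\gamma$ ideal $\cH\leK\I$ has rank at most $2$.
\end{enumerate}
\end{thm}

In particular, there are Borel ideals of arbitrarily high rank which are not $\leK$-above $\Fin_3$, and the same holds for any other Borel ideal of rank at least $3$ in place of $\Fin_3$. We can also say how many Borel tests are needed. A \emph{basis} for a quasi-ordered class is a subclass having an element below each member of the class.

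\begin{Cor}\label{Basis} Let $3\leq\xi<\omega_1$, and equip the class of Borel ideals of rank at least $\xi$ with either $\leK$ or $\sqsubseteq$. This class has no minimal element, and so no antichain basis. The least size of a basis for it is $\aleph_1$.
\end{Cor}

For comparison, J. Greb\'ik and M. Hru\v{s}\'ak proved in \cite{GH} that there is no $\leK$-minimal tall Borel ideal.

Our proof also shows how the rank is related to the Borel class. An ideal in $\bS^0_{1+\eta}$ or $\bP^0_{1+\eta}$ clearly has rank at most $\eta$. One could expect a much better bound, since $\Fin_n$ is a true $\bS^0_{2n}$ set, and since every $\bP^0_4$ ideal has rank $1$ by \cite{DSR}. In fact, the trivial bound is attained.

\begin{thm}\label{Class} For each $3\leq\xi<\omega_1$ there is a $\bS^0_{1+\xi}$ ideal of rank $\xi$.
\end{thm}

Our method resembles that of R. Zamora's tests for separation by rectangles \cite{Z}. He reduces a separation problem with additional structure to an ordinary one, and applies a Hurewicz-type theorem to the latter. When one side of the resulting example is countable, he recovers the structure by attaching a witness to each point of that side, with no continuity to check (see \cite[Sections 6 and 9]{Z}). We do the same with a piece of $\cH$ which is not separable from $\cH^*$ by a $\bP^0_2$ set. Our witnesses are finite subsets of $\cantor$. The new point is that, if $\rk(\cH)\geq 3$, they can be taken of bounded size, which lets us control where they accumulate.

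In Section \ref{sec1} we recall the classical tests and prove Proposition \ref{Test}. In Section \ref{sec2} we introduce the witnesses and prove Theorem \ref{Class}. Section \ref{sec3} contains the main construction, and in Section \ref{sec4} we deduce Theorem \ref{Main} and Corollary \ref{Basis}.

\section{First results}\label{sec1}

We will use three known separation results. The first is from \cite{LSR}, the second from \cite{KLW} (see \cite[21.22]{K95}), and the third is part of \cite[Proposition 1.2]{Z}.

\begin{thm}\label{LSR} (Louveau, Saint Raymond) Let $0<\zeta<\omega_1$, $S\subseteq\cantor$ be a $\bP^0_\zeta$ set, and $A,B$ be disjoint analytic subsets of $\cantor$. If $A$ is not separable from $B$ by a $\bS^0_\zeta$ set, then there is a continuous $f:\cantor\to\cantor$ with $f[S]\subseteq A$ and $f[\cantor\setminus S]\subseteq B$.
\end{thm}

\begin{thm}\label{KLW} (Kechris, Louveau, Woodin) Let $A,B$ be disjoint subsets of a Polish space, with $A$ analytic. If $A$ is not separable from $B$ by a $\bS^0_2$ set, then there is a copy $L\subseteq A\cup B$ of $\cantor$ such that $L\cap B$ is countable and dense in $L$.
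\end{thm}

\begin{Pro}\label{Rect} Let $X,Y$ be Polish spaces, and let $A_0\subseteq X$, $A_1\subseteq Y$ and $B\subseteq X\times Y$ be analytic. If $A_0\times A_1$ is disjoint from $B$, then it is separable from $B$ by a Borel rectangle.
\end{Pro}

The last result gives the following standard fact.

\begin{lem}\label{Hull} Let $\J$ be an analytic ideal on $W$, and let $B\subseteq\cP(W)$ be an analytic set disjoint from $\J$. Then $\J$ is separable from $B$ by a Borel ideal.
\end{lem}
\begin{proof} Let $C_0$ be a Borel set separating $\J$ from $B\cup\{W\}$. Given a Borel set $C_k\supseteq\J$, the set
\[\{(a,b)\mid \exists c\subseteq a\cup b\ \ c\notin C_k\}\]
is analytic and disjoint from $\J\times\J$. Proposition \ref{Rect} gives a Borel rectangle separating $\J\times\J$ from it. Let $C_{k+1}$ be the intersection of its two sides. If $a,b\in C_{k+1}$, then each subset of $a\cup b$ is in $C_k$. So $\bigcap_kC_k$ is the required ideal.
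\end{proof}

We now define our test.

\begin{nota} Fix $2\leq\xi<\omega_1$, and ordinals $\eta_k<\xi$ with $\sup_k(\eta_k+1)=\xi$. Choose $P_k\subseteq\cantor$ in $\bP^0_{1+\eta_k}\setminus\bS^0_{1+\eta_k}$, and set
\[P:=\{0^k1x\mid k\in\omega\land x\in P_k\}.\]
Then $P$ is $\mathbf\Delta^0_{1+\xi}$, and it is not $\bS^0_{1+\eta}$ for any $\eta<\xi$. Let $\chi$ be its characteristic function.

Let $\bbD$ be the countable set of continuous functions from $\cantor$ to $2$. A \textbf{pattern} is a function $\sigma$ from a finite subset of $\cantor$ to $2$. We call the elements of $\dom(\sigma)$ the points of $\sigma$, and write $|\sigma|$ for their number. The set $[\sigma]:=\{d\in\bbD\mid\sigma\subseteq d\}$ is never empty. We say that $z\subseteq\bbD$ \textbf{omits} $\sigma$ if $z\cap[\sigma]=\emptyset$. Finally,
\[\bbJ_\xi:=\{z\subseteq\bbD\mid z\mbox{ omits some pattern }\rho\subseteq\chi\}.\]
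\end{nota}

This set is analytic. It is an ideal, since $\chi$ is not continuous. Its dual filter is the trace on $\bbD$ of the neighborhood filter of $\chi$ for pointwise convergence. Similar filters were used by D. Lutzer, J. van Mill and R. Pol \cite{LMP} and by J. Calbrix \cite{C} to obtain filters and function spaces of high Borel class.

\begin{proof}[Proof of Proposition \ref{Test}] The continuous map $x\mapsto\{d\in\bbD\mid d(x)=0\}$ sends $P$ into $\bbJ_\xi$ and $\cantor\setminus P$ into $\bbJ_\xi^*$. Thus $\rk(\bbJ_\xi)\geq\xi$, and $\bbJ_\xi\leK\I$ is incompatible with 1.

Suppose now that $\I$ is an analytic ideal on $\omega$ of rank at least $\xi$. For each $k$, Theorem \ref{LSR} gives a continuous $f_k:\cantor\to\cP(\omega)$ sending $P_k$ into $\I$ and $\cantor\setminus P_k$ into $\I^*$. Define $d_n\in\bbD$ by $d_n(0^\infty):=0$ and
\[d_n(0^k1x)=1\iff k\leq n\land n\notin f_k(x).\]
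Then
\begin{equation}\label{lim}
\{n\mid d_n(y)\neq\chi(y)\}\in\I\quad\mbox{for each }y\in\cantor.
\end{equation}

We modify the sequence twice. First, by induction on $n$, we change $d_n$ on the clopen set $\{y\mid 0^n1\subseteq y\}$ so that it differs from the previous terms. At a given $y$ at most one term changes, so (\ref{lim}) still holds. Next, $\I$ has an infinite element $a$, since $\Fin_1$ has rank $1$. We redefine $(d_n)_{n\in a}$ as an injective enumeration of the infinite set $\bbD\setminus\{d_n\mid n\notin a\}$. Now $g(n):=d_n$ is a bijection from $\omega$ onto $\bbD$, and (\ref{lim}) still holds.

If $z$ omits $\rho\subseteq\chi$, then $g^{-1}(z)$ is covered by the sets in (\ref{lim}) for $y\in\dom(\rho)$. So $g$ witnesses that $\bbJ_\xi\sqsubseteq\I$.
\end{proof}

\section{Separation by a $\bS^0_{1+\xi}$ ideal}\label{sec2}

From now on, $\xi\geq 3$. We enlarge $\bbJ_\xi$ to a Borel ideal whose elements still have finite witnesses. To do this, we treat the root of a large $\Delta$-system of omitted patterns, in the sense of Erd\H{o}s and Rado \cite{ER}, as if it were itself omitted.

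\begin{defi} Let $z\subseteq\bbD$ and $n,k\in\omega$. A pattern $\rho$ is an \textbf{$(n,k)$-core} of $z$ if there are patterns $\sigma_0,\dots,\sigma_k\supseteq\rho$ of size at most $n$, all omitted by $z$, such that the (possibly empty) sets $\dom(\sigma_j)\setminus\dom(\rho)$ are pairwise disjoint. It is an \textbf{$n$-root} of $z$ if it is an $(n,k)$-core of $z$ for every $k$. We set
\[\bbI^n_\xi:=\{z\subseteq\bbD\mid z\mbox{ has an $n$-root }\rho\subseteq\chi\},\qquad \bbI_\xi:=\bigcup_{n\in\omega}\bbI^n_\xi.\]
\end{defi}

Say that an extension $\sigma$ of $\rho$ \emph{avoids} $F\subseteq\cantor$ if $\dom(\sigma)\setminus\dom(\rho)$ is disjoint from $F$. If $|F|\leq k$, then one of the patterns $\sigma_0,\dots,\sigma_k$ above avoids $F$. It follows that $\rho$ is an $n$-root of $z$ if and only if, for each finite $F$, $z$ omits an extension of $\rho$ of size at most $n$ which avoids $F$ (for the converse, choose the $\sigma_j$ one after the other).

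Note that an $n$-root has size at most $n$, and that the sets $\bbI^n_\xi$ increase with $n$. An omitted pattern $\rho$ is a $|\rho|$-root, so $\bbJ_\xi\subseteq\bbI_\xi$.

\begin{lem}\label{Amal} Let $\tau$ be a pattern and, for $j<r$, let $\rho_j\subseteq\tau$ be an $n_j$-root of $z_j$. Then $\tau$ is a $(|\tau|+\sum_jn_j)$-root of $\bigcup_jz_j$. In particular, $[\tau]\not\subseteq\bigcup_jz_j$.
\end{lem}
\begin{proof} Let $F$ be finite. Choose successively extensions $\sigma_j$ of $\rho_j$, of size at most $n_j$, such that $\sigma_j$ is omitted by $z_j$ and avoids $F\cup\dom(\tau)\cup\bigcup_{l<j}\dom(\sigma_l)$. Then $\sigma:=\tau\cup\bigcup_j\sigma_j$ is a pattern. It is an extension of $\tau$ which avoids $F$, and $\bigcup_jz_j$ omits it. For the last assertion, take any element of $[\sigma]$.
\end{proof}

Theorem \ref{Class} is a consequence of the following.

\begin{thm}\label{Iclass} $\bbI_\xi$ is a $\bS^0_{1+\xi}$ ideal. Every analytic ideal $\I$ with $\bbJ_\xi\subseteq\I\subseteq\bbI_\xi$ has rank $\xi$.
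\end{thm}
\begin{proof} The family $\bbI_\xi$ contains $\bbJ_\xi$ and is closed under subsets. It is closed under finite unions by Lemma \ref{Amal}, applied to the union of the roots. Since $\bbD$ omits no pattern, $\bbI_\xi$ is an ideal. The second assertion follows from the first, as $\xi\leq\rk(\bbJ_\xi)\leq\rk(\I)\leq\rk(\bbI_\xi)\leq\xi$. So it remains to compute the class.

A \emph{box} is a product $U=U_0\times\dots\times U_{m-1}$ of pairwise disjoint clopen subsets of $\cantor$ (a single point if $m=0$). Fix a box $U$, $\varepsilon\in 2^m$ and $n\in\omega$. For $\bar y\in U$, let $\rho_{\bar y}$ be the pattern $y_j\mapsto\varepsilon_j$. Set
\[S_k:=\{(z,\bar y)\in\cP(\bbD)\times U\mid\rho_{\bar y}\mbox{ is an $(n,k)$-core of }z\}.\]
Once the sizes and the values of $\sigma_0,\dots,\sigma_k$ are fixed, being omitted by $z$ is a closed condition on $z$ and their points, while the distinctness of the points is an open condition. So $S_k$ is a countable union of projections of $\sigma$-compact sets, and is $\sigma$-compact. Write $S_k=\bigcup_lC_{k,l}$, with $C_{k,l}$ compact.

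The set of $z$ whose section in $S_k$ has at least two points is also $\sigma$-compact. Removing it from the projection of $C_{k,l}$ on $\cP(\bbD)$ leaves a $\bP^0_2$ set $G_{k,l}$. For $z\in G_{k,l}$, let $h(z)$ be the only point in the section of $S_k$ at $z$. The graph of $h$ is $C_{k,l}\cap(G_{k,l}\times U)$ and $U$ is compact, so $h$ is continuous. Thus
\[\mathcal{E}:=\big\{z\in G_{k,l}\mid\rho_{h(z)}\subseteq\chi\ \land\ \forall k'\ \big(z,h(z)\big)\in S_{k'}\big\}\]
is the intersection of a $\bS^0_{1+\xi}$ set and a $\bP^0_3$ set. As $\xi\geq 3$, it is $\bS^0_{1+\xi}$. Clearly $\mathcal{E}\subseteq\bbI_\xi$. There are countably many choices for $U,\varepsilon,n,k,l$, so it is enough to see that the sets $\mathcal{E}$ cover $\bbI_\xi$.

Let $z\in\bbI^n_\xi$, and let $\rho\subseteq\chi$ be an $n$-root of $z$ of least size $m$. Write $\rho=\rho_{\bar y}$ for suitable $\bar y$ and $\varepsilon$, and let $(U^k)$ be a decreasing neighborhood basis at $\bar y$ made of boxes. We claim that, for some $k$, $\bar y$ is the only point of $U^k$ whose pattern is an $(n,k)$-core of $z$. This will put $z$ in one of the sets $\mathcal{E}$.

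If not, choose $\bar y^k\in U^k\setminus\{\bar y\}$ such that $\rho_{\bar y^k}$ is an $(n,k)$-core of $z$. The set $\{j<m\mid y^k_j=y_j\}$ takes some value $u\neq m$ for infinitely many $k$. Let $\rho'$ be the restriction of $\rho$ to $\{y_j\mid j\in u\}$, and let $F$ be finite. Along these $k$, and for $j\notin u$, the points $y^k_j$ tend to $y_j$ and differ from it. So we can fix such a $k\geq|F|$ for which none of them is in $F$. Now $z$ omits an extension of $\rho_{\bar y^k}$ of size at most $n$ which avoids $F$, and this pattern also avoids $F$ as an extension of $\rho'$. Thus $\rho'$ is an $n$-root of $z$, which contradicts the choice of $\rho$.
\end{proof}

\section{Separation by a $\bS^0_3$ set}\label{sec3}

We now study the ideals $\cH\leK\bbI_\xi$ which are not separable from their dual filter by a $\bS^0_3$ set. Fix an injective enumeration $(s_i)_{i\in\omega}$ of $\omega^{<\omega}$ in which each sequence comes after its proper initial segments. For $s\neq\emptyset$, let $s^-$ be $s$ without its last term. We fix compatible metrics on the compact spaces below.

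\begin{defi} Let $n\geq 1$. An \textbf{$n$-scheme} is a family $(v_s,w_s)_{s\in\omega^{<\omega}}$ of pairs of points of $(\cantor)^n$ such that, whenever $i\geq 1$ and $t\supseteq s_i$, both $v_t$ and $w_t$ are at distance at most $2^{-i}$ from $w_{s_i^-}$. Given a scheme and $E\subseteq\omega^{<\omega}$, we let $Y_E\subseteq\cantor$ be the set of all coordinates of the points $v_s,w_s$ with $s\in E$.
\end{defi}

\begin{lem}\label{Comp} For any $n$-scheme and any well-founded tree $T$ on $\omega$, the set $Y_T$ is compact.
\end{lem}
\begin{proof} We check by well-founded induction on $s\in T$ that
\[C_s:=\{v_t,w_t\mid t\in T\land t\supseteq s\}\]
is compact. This set is the union of $\{v_s,w_s\}$ and of the compact sets $C_{sk}$, for $sk\in T$. Each neighborhood of $w_s$ contains all but finitely many of the latter, so $C_s$ is compact. If $T$ is not empty, then $Y_T$ is the union of the $n$ projections of $C_\emptyset$.
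\end{proof}

\begin{defi} A set $z\subseteq\bbD$ is \textbf{free over} $Y\subseteq\cantor$ if it meets $[\tau]$ for every pattern $\tau$ which agrees with $\chi$ on $\dom(\tau)\cap Y$.
\end{defi}

Note that a set which is free over some $Y$ is not in $\bbJ_\xi$.

\begin{thm}\label{Red} Let $\cH$ be an analytic ideal on $\omega$, and let $g:\bbD\to\omega$ witness that $\cH\leK\bbI_\xi$. At least one of the following holds:
\begin{enumerate}
\item $\cH$ is separable from $\cH^*$ by a $\bS^0_3$ set,
\item there are $n\geq 1$, an $n$-scheme, and a continuous map $T\mapsto a_T$ from the space of trees on $\omega$ to $\cP(\omega)$ such that
\begin{enumerate}
\item if $T$ is ill-founded, then $a_T\in\cH$,
\item if $T$ is well-founded, then $g^{-1}(a_T)$ is free over $Y_T$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof} Suppose that 1. fails. The ideal $\cH$ is the union of the sets
\[\cH_n:=\{a\in\cH\mid g^{-1}(a)\in\bbI^n_\xi\},\qquad n\geq 1.\]
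So there is $n$ such that $\cH_n$ is not separable from $\cH^*$ by a $\bP^0_2$ set. Equivalently, $\cH^*$ is not separable from $\cH_n$ by a $\bS^0_2$ set. Theorem \ref{KLW} gives a copy $L\subseteq\cP(\omega)$ of $\cantor$ and a dense subset $Q=\{r_l\mid l\in\omega\}$ of $L$ such that
\[Q\subseteq\cH_n\quad\mbox{and}\quad L\setminus Q\subseteq\cH^*.\]
To each $q\in Q$ we attach an $n$-root $\rho_q\subseteq\chi$ of $g^{-1}(q)$, and a point $v(q)\in(\cantor)^n$ having all the points of $\rho_q$ among its coordinates.

The map $v$ need not be continuous, and we use the following substitute. Call a rectangle $U\times V$ \emph{good} if $U\subseteq L$ and $V\subseteq(\cantor)^n$ are non-empty and clopen in these spaces, and $\{q\in Q\cap U\mid v(q)\in V\}$ is dense in $U$. The rectangle $L\times(\cantor)^n$ is good. A good rectangle stays good if we replace $U$ with a non-empty clopen subset.

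\medskip
\noindent\textbf{Claim.} \emph{If $U\times V$ is good and $q\in U$, then there is $w\in V$ such that each neighborhood of $(q,w)$ contains a good subrectangle of $U\times V$.}
\medskip

Indeed, fix $k$. Take a clopen neighborhood $U'\subseteq U$ of $q$, and a finite partition of $V$ into clopen sets, all of diameter at most $2^{-k}$. A finite union of nowhere dense sets is not dense in $U'$. So there are a piece $V^k$ of the partition and $U^k\subseteq U'$ such that $U^k\times V^k$ is good. Pick a point in each $V^k$, and let $w$ be a cluster point of this sequence. This proves the claim.

By induction on $i$ we construct, writing $s=s_i$,
\begin{enumerate}
\item[i.] a good rectangle $U_s\times V_s$,
\item[ii.] a point $q_s\in Q\cap U_s$ with $v_s:=v(q_s)\in V_s$,
\item[iii.] a point $w_s\in V_s$ given by the claim for $U_s\times V_s$ and $q_s$,
\item[iv.] a finite set $D_i\subseteq\bbD$ and a natural number $M_i$.
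\end{enumerate}
We identify $M_i$ with $\{0,\dots,M_i-1\}$, and require the following, where 1--3 only concern $i\geq 1$:
\begin{enumerate}
\item $U_s\times V_s\subseteq U_{s^-}\times V_{s^-}$ and $r_{|s|-1}\notin U_s$,
\item each point of $V_s$ is at distance at most $2^{-i}$ from $w_{s^-}$,
\item $a\cap M_{i-1}=q_{s^-}\cap M_{i-1}$ for each $a\in U_s$,
\item if $E\subseteq\{s_0,\dots,s_i\}$, and $\tau$ is a pattern of size at most $i$ whose points are at distance at least $2^{-i}$ from each other and from each point of $Y_E$, then some $d\in D_i$ extends $\tau\cup\chi|_{Y_E}$ and satisfies $g(d)\notin\bigcup_{t\in E}q_t$,
\item $g[D_i]\subseteq M_i$, and $M_i>M_j$ for $j<i$.
\end{enumerate}

Assume first that this is done. By conditions 1 and 2, $(v_s,w_s)_s$ is an $n$-scheme. For a tree $T$, set
\[a_T:=\omega\setminus\bigcup_{s\in T}q_s,\qquad T_i:=T\cap\{s_0,\dots,s_i\}.\]
If $s_j\in T$ and $j>i$, then $q_{s_j}\cap M_i=q_{s_j^-}\cap M_i$ by conditions 3 and 5, and $s_j^-$ is an element of $T$ with a smaller index. By iterating this, we get
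\begin{equation}\label{fin}
a_T\cap M_i=M_i\setminus\bigcup_{s\in T_i}q_s.
\end{equation}
In particular, $T\mapsto a_T$ is continuous.

Let us check (a). Let $b$ be an infinite branch of $T$. By compactness, there is $c\in\bigcap_lU_{b|_l}$. By condition 1, $c\notin Q$, so $c\in\cH^*$. By conditions 3 and 5, $q_{b|_l}\to c$, so $c\subseteq\bigcup_lq_{b|_l}$. Thus $a_T\subseteq\omega\setminus c$, which is in $\cH$.

Let us check (b). Let $T$ be well-founded, and let $\tau$ be a pattern which agrees with $\chi$ on $\dom(\tau)\cap Y_T$. Let $\tau'$ be the restriction of $\tau$ to $\dom(\tau)\setminus Y_T$. By Lemma \ref{Comp}, $Y_T$ is closed. So we can choose $i\geq|\tau'|$ such that the points of $\tau'$ are at distance at least $2^{-i}$ from each other and from each point of $Y_T$, and such that $\dom(\tau)\cap Y_T\subseteq Y_{T_i}$. Condition 4, applied to $T_i$ and $\tau'$, gives $d\in D_i$ which extends $\tau$ and satisfies $g(d)\notin\bigcup_{s\in T_i}q_s$. As $g(d)<M_i$, (\ref{fin}) shows that $g(d)\in a_T$. So $g^{-1}(a_T)$ meets $[\tau]$.

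It remains to carry out the construction. For $i=0$ we take the rectangle $L\times(\cantor)^n$. For $i\geq 1$, the choice of $w_{s^-}$ gives a good subrectangle of $U_{s^-}\times V_{s^-}$ which is close enough to $(q_{s^-},w_{s^-})$ to satisfy conditions 2 and 3. Since $L$ has no isolated point, we can shrink its first side to get condition 1. In both cases, we then choose $q_s$ using goodness, and $w_s$ using the claim.

To define $D_i$, let $E$ and $\tau$ be as in condition 4. The pattern $\tau\cup\chi|_{Y_E}$ extends $\rho_{q_t}$ for each $t\in E$. By Lemma \ref{Amal}, it has an extension $d\in\bbD$ outside $\bigcup_{t\in E}g^{-1}(q_t)$. Since $d$ is continuous, the same $d$ works if the points of $\tau$ are slightly moved. There are finitely many possibilities for $E$ and for the size and the values of $\tau$. For each of them, the tuples of points allowed in condition 4 form a compact set. So finitely many functions $d$ are enough, and they form $D_i$. Finally, we take $M_i$ large enough for condition 5.
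\end{proof}

The first paragraph of this proof is where the second and third levels differ. If $\cH$ has rank $2$, then each $\cH_n$ may be separable from $\cH^*$ by a $\bP^0_2$ set, and we get no bound on the size of the roots.

\section{Bases of Borel ideals}\label{sec4}

\begin{proof}[Proof of Theorem \ref{Main}] We may assume that the ideals $\cH$ are on $\omega$.

(1.) Let $g$ witness that $\cH\leK\bbJ_\xi$. Since $\bbJ_\xi\subseteq\bbI_\xi$ and $\rk(\cH)\geq 3$, the second alternative of Theorem \ref{Red} holds. If $T$ is ill-founded, then $a_T\in\cH$. If $T$ is well-founded, then $g^{-1}(a_T)\notin\bbJ_\xi$, so $a_T\notin\cH$. Thus the $\bS^1_1$-complete set of ill-founded trees is a continuous preimage of $\cH$.

(2.) Let $A\subseteq\cantor$ be a Borel set which is not $\bS^0_\gamma$. Fix a continuous map $x\mapsto T(x)$ such that the tree $T(x)$ is ill-founded exactly when $x\in A$. Let $\mathcal{Z}$ be the set of $z\subseteq\bbD$ for which there are $n\geq 1$, an $n$-scheme and $x\notin A$ such that $z$ is free over $Y_{T(x)}$.

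We claim that $\mathcal{Z}$ is analytic. The $n$-schemes form a compact metrizable space. So it is enough to see that, for fixed $n$, freeness of $z$ over $Y_{T(x)}$ is a Borel condition on $z$, the scheme and $x\notin A$. By Lemma \ref{Comp}, $Y_{T(x)}$ is closed. Hence freeness fails if and only if there are a finite $E\subseteq\omega^{<\omega}$, $i,m\in\omega$, $\varepsilon\in 2^m$ and $\bar y\in(\cantor)^m$ such that
\begin{itemize}
\item $E\subseteq T(x)$,
\item the points $y_j$ are at distance at least $2^{-i}$ from each other and from each point of $Y_{T(x)}$,
\item no $d\in z$ extends $\chi|_{Y_E}$ and satisfies $d(y_j)=\varepsilon_j$ for all $j<m$.
\end{itemize}
For fixed $E,i,m,\varepsilon$, these conditions define a Borel set whose sections in the variable $\bar y$ are compact. The projection of a Borel set with compact sections is Borel (\cite[28.8]{K95}), and the claim follows.

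The set $\mathcal{Z}\cup(\cP(\bbD)\setminus\bbI_\xi)$ is therefore analytic, and it is disjoint from $\bbJ_\xi$. Lemma \ref{Hull} gives a Borel ideal $\I$ such that
\[\bbJ_\xi\subseteq\I\subseteq\bbI_\xi\quad\mbox{and}\quad\I\cap\mathcal{Z}=\emptyset.\]
By Theorem \ref{Iclass}, $\I$ has rank $\xi$.

Suppose that $\cH$ is a $\bS^0_\gamma$ ideal of rank at least $3$, and that $g$ witnesses that $\cH\leK\I$. Since $\I\subseteq\bbI_\xi$, the second alternative of Theorem \ref{Red} holds. If $x\in A$, then $a_{T(x)}\in\cH$. If $x\notin A$, then $g^{-1}(a_{T(x)})$ is in $\mathcal{Z}$, so it is not in $\I$, and $a_{T(x)}\notin\cH$. Thus $A$ is a continuous preimage of $\cH$, which contradicts the choice of $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Basis}] A countable family of Borel ideals is contained in some class $\bS^0_\gamma$. So by Theorem \ref{Main} there is no countable basis, for either quasi-order.

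By Proposition \ref{Test}, each Borel ideal of rank at least $\xi$ is isomorphic to a Borel ideal on $\bbD$ containing $\bbJ_\xi$. The intersection of two ideals of this kind is again of this kind, and has rank at least $\xi$. So any two members of our class have a common lower bound in it. A minimal element would then be a basis by itself, which is impossible. The elements of an antichain basis are minimal, so there is no such basis.

Finally, fix a continuous map $z\mapsto T^z$ such that the tree $T^z$ is ill-founded exactly when $z\in\bbJ_\xi$. For $\alpha<\omega_1$, the set $B_\alpha$ of those $z$ for which $T^z$ is well-founded of rank less than $\alpha$ is Borel. Lemma \ref{Hull} gives a Borel ideal $\J_\alpha$ separating $\bbJ_\xi$ from $B_\alpha$. If $\I\supseteq\bbJ_\xi$ is a Borel ideal, then by the boundedness theorem (\cite[31.2]{K95}) its complement is contained in some $B_\alpha$, and so $\J_\alpha\subseteq\I$. Thus $\{\J_\alpha\mid\alpha<\omega_1\}$ is a basis for both quasi-orders.
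\end{proof}

\end{document}
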